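\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theon}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\fA{{\mathfrak A}}
\def\fD{{\mathfrak D}}
\def\fF{{\mathfrak F}}
\def\fS{{\mathfrak S}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\Pic{\mathrm{Pic}}
\def\Cl{\mathrm{Cl}}
\def\Br{\mathrm{Br}}
\def\rk{\mathrm{rk}\,}
\def\tr{\mathrm{tr}}
\def\tX{\widetilde{X}}

\begin{document}

\title[The Burkhardt quartic]{Linearizability and stable linearizability of actions on the Burkhardt quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linearizable actions of finite groups on the Burkhardt quartic, and decide stable linearizability for all but three conjugacy classes of groups. We also show that an automorphism of prime order of a rational threefold which fixes a surface of positive geometric genus is never stably linearizable.
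\end{abstract}

\maketitle

\section{Introduction}

We work over $\bC$. A faithful action of a finite group $G$ on a variety $Y$ is \emph{linearizable} if $Y$ is $G$-birational to $\bP(V)$ for a representation $V$ of $G$. It is \emph{stably linearizable} if this holds for some $Y\times\bP^m$, where $G$ acts trivially on $\bP^m$. This paper concerns the Burkhardt quartic
\begin{equation}\label{eqn:X}
X=\big\{y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\big\}\subset\bP^4,
\end{equation}
a rational threefold with $45$ nodes. Its automorphism group $\Gamma=\mathsf{PSp}_4(\bF_3)$ has $115$ conjugacy classes of nontrivial subgroups.

Cheltsov, Tschinkel and Zhang \cite[Theorems 2 and 3]{CTZ} proved that $103$ of these classes are not linearizable, and linearized eight others,
\begin{equation}\label{eqn:eight}
C_2,\quad C_3,\quad C_3',\quad C_2^2,\quad C_4,\quad C_5,\quad C_6,\quad C_9.
\end{equation}
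They left open the four classes
\begin{equation}\label{eqn:four}
\fS_3,\quad \fD_5,\quad \fD_6,\quad C_3\rtimes C_4.
\end{equation}
Less was known in the stable setting. The cohomology of the Picard lattice, computed in \cite{CC}, obstructs all but $26$ classes. Besides \eqref{eqn:eight}, the groups $\fS_3$ and $\fD_6$ are stably linearizable, by the quadric model in \cite[Section 7]{CTZ} and \cite[Theorem 4.1]{CTZ-uni}. This leaves $16$ classes. The smallest is generated by a \emph{reflection}, i.e., an involution fixing a hyperplane in $\bP^4$. It was suggested in \cite[Remark 7.3]{CTZ} that a reflection becomes linearizable on $X\times\bP^1$.

In the next two theorems, the names in \eqref{eqn:eight} and \eqref{eqn:four} refer to the specific classes of \cite[Section 7]{CTZ}, and $\fF_5\simeq C_5\rtimes C_4$ is the normalizer of $C_5$ in $\Gamma$.

\begin{theon}\label{theo:lin}
The action of $G\subseteq\Gamma$ on $X$ is linearizable if and only if $G$ is conjugate to a subgroup of $C_4$, $C_5$, $C_9$, or $\fD_6$.
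\end{theon}

\begin{theon}\label{theo:stable}
If $G\subseteq\Gamma$ contains a reflection, then its action on $X$ is not stably linearizable. If $G$ is not conjugate to one of
$$
\fD_5,\quad \fF_5,\quad C_3\rtimes C_4,
$$
then its action is stably linearizable if and only if it is linearizable.
\end{theon}

Thus exactly $10$ of the $115$ classes are linearizable, and at least $102$ are not stably linearizable. In particular, a reflection is not linearizable on $X\times \bP^m$ for any $m$. We have not been able to decide stable linearizability for the three displayed groups, see Remark~\ref{rema:open}.

The assertion about reflections is a special case of a general result. It is a three-dimensional counterpart of the theorem of Bogomolov and Prokhorov \cite{BP} on automorphisms of rational surfaces fixing a curve of positive genus.

\begin{theon}\label{theo:surface}
Let $G$ be a group of prime order $p$, acting faithfully on a smooth projective rationally connected threefold $Y$. Suppose that $Y^G$ contains a surface $D$ with $\Br(D)[p]\neq0$, for instance, a surface with $p_g(D)>0$. Then the action is not stably linearizable.
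\end{theon}

Section~\ref{sect:back} collects what we use from \cite{CTZ}. Theorem~\ref{theo:surface} is proved in Section~\ref{sect:unram}. In Section~\ref{sect:inv} we construct a birational invariant of $C_3\rtimes C_4$-threefolds. Section~\ref{sect:quantum} treats a class of conic bundles by quantum cohomology. It relies on the blowup theorem in the preprints \cite{Iri,KKPY,CKK}, and is needed only for $\fD_5$. In Section~\ref{sect:burk} we apply these tools to $X$ and linearize $\fD_6$.

We write $C_n$ for the cyclic group of order $n$, $\fD_n$ for the dihedral group of order $2n$, and $\omega$ for a primitive cube root of unity.

\section{Background}\label{sect:back}

\subsection*{Obstructions}
Linearizability and stable linearizability pass to subgroups. A stably linearizable action on a smooth projective variety $Y$ satisfies
\begin{itemize}
\item[{\bf (H1)}] $\rH^1(G',\Pic(Y))=\rH^1(G',\Pic(Y)^\vee)=0$ for all $G'\subseteq G$.
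\end{itemize}
By weak factorization \cite{AKMW}, a $G$-birational map of smooth projective varieties is a composition of blowups and blowdowns of smooth projective $G$-varieties along smooth $G$-stable centers. We may assume that $G$ permutes the components of each center transitively.

\subsection*{The Burkhardt quartic}
Let $\tX\to X$ be the blowup of the nodes. Then $b_2(\tX)=61$ and $b_3(\tX)=0$ \cite{HW}, so that $\rk\Cl(X)=16$.

The group $\Gamma$ has order $2^6\cdot3^4\cdot5$, and the reflections form its class $2A$. By \cite{Atlas}, a subgroup of order $5$ is its own centralizer. Moreover, the elements of order $6$ whose cube is not a reflection form one class, with centralizers of order $12$.

Call $G\subseteq\Gamma$ \emph{admissible} if it contains no reflection and its action on $\tX$ satisfies {\bf (H1)}. We use two results of the enumeration in \cite[Proposition 2.2 and Section 7]{CTZ}.
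\begin{itemize}
\item[(a)] The nontrivial admissible groups with $\rk\Cl(X)^G>1$ are those in \eqref{eqn:eight} and \eqref{eqn:four}. All of them, except $\fD_5$ and $C_3\rtimes C_4$, lie in $C_4$, $C_5$, $C_9$, or $\fD_6$. For the classes in \eqref{eqn:eight}, one has $\rk\Cl(X)^{C_2}=8$ and $\rk\Cl(X)^{C_6}=4$.
\item[(b)] If $\rk\Cl(X)^G=1$, then $G$ has a subgroup isomorphic to one of
$$
\fF_5,\ \ C_2^4,\ \ C_2^2\rtimes C_4,\ \ C_2\times\fD_4,\ \ \fS_4,\ \ C_3\rtimes\fD_4,\ \ \fS_3^2,\ \ C_3^2\rtimes C_4,\ \ \fA_5.
$$
\end{itemize}

\begin{lemm}\label{lemm:adm}
A nontrivial admissible group $G$ is conjugate to $\fF_5$ or to a group in \eqref{eqn:eight} or \eqref{eqn:four}.
\end{lemm}

\begin{proof}
By (a), we may assume that $\rk\Cl(X)^G=1$. Subgroups of $G$ are admissible, and the groups in (b) have order at least $16$. Hence every nontrivial subgroup of $G$ of smaller order appears in (a). So $G$ contains no group of order $8$, no $C_3^2$, and no $\fA_4$. This rules out every group in (b) except $\fF_5$. Thus $G\supseteq\fF_5$, and all Sylow subgroups of $G$ are cyclic. In such a group the Sylow subgroup for the largest prime is normal, so $G=\fF_5$.
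\end{proof}

\section{Unramified cohomology}\label{sect:unram}

For a field $F\supseteq\bC$, put $\rH^i(F)=\rH^i(F,\bZ/p)$, and identify $\mu_p$ with $\bZ/p$. Let $L$ be the function field of a smooth projective variety over a field $K\supseteq \bC$. The classes in $\rH^i(L)$ with trivial residue along every prime divisor of this variety form the group $\rH^i_{\mathrm{nr}}(L/K)$. It equals $\rH^i(K)$ if the variety is stably rational over $K$, see \cite{CT}.

Following the principle of \cite{CTO}, we produce an unramified class by pulling back a ramified one. Classes of degree three on geometrically rational threefolds over nonclosed fields have also been used by Benoist and Pirutka \cite{BPi}.

\begin{proof}[Proof of Theorem~\ref{theo:surface}]
The surface $D$ is a component of $Y^G$, hence smooth. The group $\Br(D)$ contains $(\bQ/\bZ)^{b_2(D)-\rho(D)}$, which is nonzero if $p_g(D)>0$. Fix
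$$
0\ne\beta\in\Br(D)[p]\subset\rH^2(\bC(D)).
$$

\emph{Step 1.} Let $Z\to Y/G$ be a projective resolution which is an isomorphism over the smooth locus. The image of $D$ defines a prime divisor $\overline{D}\subset Z$ with function field $\bC(D)$. We claim that some $\gamma\in\rH^3(\bC(Z))$ has residue $\beta$ along $\overline{D}$ and no other residues on $Z$.

By \cite{BO}, the middle cohomology of the residue complex
$$
\rH^3(\bC(Z))\to\bigoplus_{x\in Z^{(1)}}\rH^2(\bC(x))\to\bigoplus_{x\in Z^{(2)}}\rH^1(\bC(x))
$$
is the term $E_2^{1,3}$ of a spectral sequence converging to $\rH^*(Z,\bZ/p)$. Here $E_2^{a,b}=0$ unless $0\le a\le b\le3$, and $E_2^{2,2}=\mathrm{CH}^2(Z)/p$. Therefore
$$
E_2^{1,3}=\mathrm{coker}\big(\mathrm{CH}^2(Z)/p\to\rH^4(Z,\bZ/p)\big).
$$
Since $Z$ is rationally connected, $\rH^5(Z,\bZ)\simeq\rH_1(Z,\bZ)=0$. So every class in $\rH^4(Z,\bZ/p)$ lifts to $\rH^4(Z,\bZ)$. The latter group consists of Hodge classes, because $h^{2,0}(Z)=0$. By Voisin's theorem \cite{V}, integral Hodge classes of degree $4$ on a smooth projective uniruled threefold are algebraic. Thus $E_2^{1,3}=0$. The class $\beta$ is unramified, so it is a cycle in the residue complex, and the claim follows.

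\emph{Step 2.} Choose a uniformizer $u\in\bC(Y)$ along $D$ on which $G$ acts by a character. This character is nontrivial, and $u^p$ is a uniformizer of $\bC(Z)$ along $\overline{D}$. Let $G$ act on a new variable $x$ by the same character, and put
$$
t=x^p,\qquad K=\bC(t),\qquad Y'=\big(Y\times\mathrm{Spec}\,\bC(x)\big)/G.
$$
Then $Y'$ is a smooth projective $K$-form of $Y$, and its function field $L$ contains $\bC(Z)$.

The morphism $Y'\to(Y/G)_K$ is finite. Hence a prime divisor of $Y'$ dominates either $Y/G$ or a prime divisor of $Y/G$. By Step 1, the pullback $\gamma_L$ can have a residue only along $D_K\subset Y'$. A uniformizer there is $u'=u/x$, and
\begin{equation}\label{eqn:unif}
u^p=t\,(u')^p.
\end{equation}
So the ramification index is $p$, and the residue is $p\beta=0$. We obtain $\gamma_L\in\rH^3_{\mathrm{nr}}(L/K)$.

\emph{Step 3.} Since $\rH^3(\bC(D))=0$, the image of $\gamma$ in the cohomology of the completion $\bC(D)(\!(u^p)\!)$ is the cup product $(u^p)\cup\beta$. By \eqref{eqn:unif}, over the completion of $L$ along $D_K$ it becomes $(t)\cup\beta$. Its specialization to the residue field $\bC(D)(t)$ has residue $\beta\neq0$ at $t=0$. Thus $\gamma_L\ne0$.

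As $\rH^3(K)=0$, the variety $Y'$ is not stably rational over $K$. On the other hand, the twist of $\bP(V)$ by the $G$-extension $\bC(x)/K$ is a projective space, by Hilbert's Theorem 90. So a $G$-birational map $Y\times\bP^m\dashrightarrow\bP(V)$ would make $Y'\times\bP^m$ rational over $K$.
\end{proof}

\section{Fixed loci and Picard lattices}\label{sect:inv}

In this section,
$$
G=\langle c,g\mid c^3=g^4=1,\ gcg^{-1}=c^{-1}\rangle\simeq C_3\rtimes C_4,
$$
and $z=g^2$ is the central involution. We compare a threefold with the fixed locus of $z$. The idea of balancing fixed curves against factors of the intermediate Jacobian comes from \cite{KTT}, which builds on \cite{CKK}. Here we also keep track of points and rational curves, by means of the Picard lattice.

For a finitely generated $G$-module $M$, the element $g$ acts on the $\bF_3$-vector space
$$
\widehat{M}=M^c/(1+c+c^2)M.
$$
Put
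$$
m(M)=\dim\ker(g-1\mid\widehat M)-\dim\ker(g+1\mid\widehat M).
$$
This is additive in direct sums, and unchanged if $M$ is replaced by $M[\frac12]$. For a permutation module $M=\bZ[\Omega]$ we have $\widehat M=\bF_3[\Omega^c]$. Orbits of $g$ of length $2$ or $4$ contribute zero, so
\begin{equation}\label{eqn:perm}
m(\bZ[\Omega])=|\Omega^G|.
\end{equation}

A principally polarized abelian variety $A$ is uniquely a product of indecomposable ones \cite{CG}. If $G$ acts on $A$, preserving the origin and the polarization, let $j(A)$ be the following sum over the $G$-stable indecomposable factors $A_i$. A factor contributes $2$ if $G$ acts on it faithfully, and $\tr(g\mid\rH^1(A_i,\bQ))$ otherwise.

Define the \emph{weight} of a connected smooth projective variety $T$, with a not necessarily faithful $G$-action, by
$$
w(T)=\begin{cases}
1&\text{for a point},\\
2-j(J(T))&\text{for a curve},\\
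2+m(\mathrm{NS}(T))-2\,\tr(g\mid\rH^1(T,\bQ))&\text{for a surface},\\
2+2m(\Pic(T))-j(J(T))&\text{for a rationally connected threefold}.
\end{cases}
$$
Here $J$ is the Jacobian or the intermediate Jacobian. For disconnected $T$, let $w(T)$ be the sum of the weights of the $G$-stable components.

\begin{lemm}\label{lemm:curve}
If $\dim T\le1$, then $w(T)=w(T^z)$.
\end{lemm}

\begin{proof}
We may assume that $T$ is a connected curve on which $z$ acts nontrivially. Then $w(T^z)=|T^G|$, and the kernel of the action is $\langle c\rangle$ or trivial. In the first case, the Lefschetz formula gives $w(T)=2-\tr(g\mid\rH^1(T,\bQ))=|T^G|$.

In the second case $T^G=\emptyset$, as $G$ is not cyclic. The curve is not rational, since $G$ does not embed into $\mathsf{PGL}_2$. Suppose that it has genus $1$. Then the commutator $c$ is the translation by a point $P$ of order $3$. The linear part $\zeta$ of $g$ satisfies $\zeta^4=1$ and $(1+\zeta)P=0$. This forces $\zeta=-1$, so $g^2=1$, a contradiction. Hence the genus is at least $2$, the action on $J(T)$ is faithful, and $w(T)=0$.
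\end{proof}

\begin{prop}\label{prop:inv}
For smooth projective rationally connected threefolds $Y$ with a faithful $G$-action,
$$
I(Y)=w(Y)-w(Y^z)
$$
is a $G$-birational invariant. It vanishes if the action is linearizable.
\end{prop}

\begin{proof}
Let $Y'\to Y$ be the blowup of a smooth $G$-stable center $B$ of pure codimension $r\in\{2,3\}$. There are equivariant isomorphisms
$$
\Pic(Y')=\Pic(Y)\oplus\bZ[\pi_0(B)],\qquad J(Y')=J(Y)\times J(B).
$$
By \eqref{eqn:perm}, they give $w(Y')=w(Y)+(r-1)w(B)$.

Let $T$ be a component of $B^z$, and $F$ the component of $Y^z$ containing it. Split the restriction to $T$ of the normal bundle of $B$ into the eigenbundles $N^\pm$ of $z$, of ranks $r^\pm$. Over $T$, the fixed locus changes in two ways. First, $F$ is blown up along $T$, which has codimension $r^+$ in it; if $r^+=0$, then $F=T$ disappears. Second, if $r^->0$, there is a new component $\bP(N^-)$.

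By \eqref{eqn:perm}, the components $T$ which are not $G$-stable do not affect the weight. Suppose that $T$ is $G$-stable. The first change adds $(r^+-1)w(T)$: this is clear for $r^+\le1$, and for $r^+=2$ we blow up a $G$-fixed point of a surface. The second change adds $r^-w(T)$. Indeed, $w(\bP^n)=n+1$. If $T$ is a curve and $r^-=2$, then $\mathrm{NS}(\bP(N^-))=\bZ^2$ with trivial action, and the weight is $4-2\,\tr(g\mid \rH^1(T,\bQ))=2w(T)$.

Summing up, $w((Y')^z)=w(Y^z)+(r-1)w(B^z)$. Lemma~\ref{lemm:curve} gives $I(Y')=I(Y)$, and weak factorization proves the invariance. Finally, for $Y=\bP(V)$, both eigenspaces $V^\pm$ of $z$ are $G$-stable, so $w(Y^z)=\dim V^++\dim V^-=4=w(Y)$.
\end{proof}

\section{Quantum cohomology of conic bundles}\label{sect:quantum}

Let $Y$ be a smooth projective rational threefold with an action of a finite group $G$, and put $B=\rH^{\mathrm{even}}(Y,\bC)^G$. Identify the Novikov monomials of curve classes that pair equally with $\rH^2(Y,\bC)^G$. Let $\star$ be the big quantum product on $B$ with formal parameter $\tau=\sum\tau_i\phi_i$, where the $\phi_i$ form a homogeneous basis of $B\cap\rH^{\ge4}$. Parameters in $\rH^0$ and $\rH^2$ are omitted, since they only shift the eigenvalues below and rescale the Novikov variables. Put
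$$
\mathsf E=c_1(Y)+\sum\big(1-\tfrac12\deg\phi_i\big)\tau_i\phi_i,\qquad C_a=a\,\star,\qquad U=C_{\mathsf E}.
$$
Let $\mu$ be the grading operator. Flatness of the quantum connection gives
\begin{equation}\label{eqn:flat}
\partial_aU=C_a+[C_a,\mu].
\end{equation}
Here $\partial_{\phi_i}=\partial/\partial\tau_i$, and for $a\in\rH^2(Y,\bC)^G$ the derivation $\partial_a$ multiplies the Novikov monomial of $\beta$ by $a\cdot\beta$. Eigenvalues are taken in an algebraic closure of the fraction field of the coefficient ring.

We use the following criterion from the theory of equivariant atoms \cite[Section 2]{CKK}, which is based on \cite{KKPY} and on Iritani's blowup theorem \cite[Theorem 1.1 and Corollary 1.2]{Iri}.

\begin{theo}\label{theo:atoms}
If the $G$-action on $Y$ is linearizable, then every eigenvalue of $U$ on $B$ has algebraic multiplicity at most $2$.
\end{theo}

The reason is that a blowup retains the generalized eigenspaces of $U$ and adds copies of those of the center. An orbit of points or curves has invariant even cohomology of dimension at most $2$, and the spectrum of $\bP^3$ is simple.

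Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} used atoms to prove that a standard conic bundle over a rational surface $S$, with discriminant $\Delta$, is irrational if $|2K_S+\Delta|\neq\emptyset$. We need an equivariant statement of this kind for certain conic bundles which are rational, and not standard.

Let $S$ be a smooth projective rational surface with a faithful $G$-action. Let $\delta\in\rH^0(S,-2K_S)$ be a nonzero invariant section with smooth zero divisor $\Delta$. Consider the smooth threefold
\begin{equation}\label{eqn:Y}
\pi\colon Y=\{x_1x_2=\delta x_0^2\}\to S
\end{equation}
in the bundle of lines in $\mathcal O_S\oplus\mathcal O_S(-K_S)^{\oplus2}$. Given a character $\varepsilon\colon G\to\{\pm1\}$, let $h\in G$ act on $Y$ by its natural lift, followed by $x_1\leftrightarrow x_2$ if $\varepsilon(h)=-1$.

\begin{prop}\label{prop:conic}
If $\varepsilon$ is nontrivial on the stabilizer of every component of $\Delta$, then the $G$-action on $Y$ is not linearizable.
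\end{prop}

\begin{proof}
Put $B_S=\rH^*(S,\bC)^G$, viewed as a subring of $B$. We show that $U$ has an eigenvalue of multiplicity at least $\dim B_S\ge3$. Theorem~\ref{theo:atoms} then applies.

\emph{Step 1.} Let $f\in B_S$ be the class of a fiber. Let $\xi$ be the class of $\{x_0=0\}$, which is a union of two disjoint sections with normal bundles $K_S$. Then
$$
c_1(Y)=\xi-K_S,\qquad\xi^2=K_S\,\xi.
$$
The space $\rH^2(Y,\bC)$ is spanned by $\rH^2(S,\bC)$, by $\xi$, and by the differences of the two divisors over each component of $\Delta$. By hypothesis, the span of these differences has no invariants. Poincar\'e duality now gives $B=B_S\oplus\xi B_S$.

Write Novikov monomials as $q^nQ^b$, with $n=\xi\cdot\beta$ and $b=\pi_*\beta$. Let $t$ be the coefficient of $f$ in $\tau$, and let $\mathbf s$ denote the remaining parameters. For fixed $b$, a connected curve of class $\beta$ meets only a bounded number of fibers in general position. So Gromov--Witten invariants with many insertions of $f$ vanish, and the exponent of $t$ is bounded in terms of $b$. The exponent of $q$ is determined by the other exponents, by the dimension axiom. Hence $\star$ is defined over the domain
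$$
R=\bC[q^{\pm1},t][[\mathbf s,Q]].
$$
Filter $R$ by the degree in $\mathbf s$ plus the degree of $b$ with respect to an invariant ample class. Let $R_+$ be the ideal of series of positive order.

\emph{Step 2.} Modulo $R_+$, only curves in fibers of $\pi$ contribute. For these, all evaluation maps have the same composition with $\pi$. By the fundamental class axiom, the product modulo $R_+$ is therefore independent of $t$, and $a\,\star$ is the cup product for $a\in B_S$.

The curves with $\xi\cdot\beta=1$ are the components of singular fibers. They are unobstructed and sweep out $\pi^*\Delta\sim-2K_S$. Exactly one curve with $\xi\cdot\beta=2$ passes through a general point, namely the fiber. Thus $\xi\star\xi\equiv K_S\,\xi-2qK_S+4q^2$, that is,
$$
(\xi-2q)\star(\xi+2q-K_S)\equiv0\pmod{R_+}.
$$
The two factors differ by the unit $4q-K_S$. So the algebra $B\otimes R/R_+$ is a product of two copies of $B_S\otimes R/R_+$. Take the idempotent of the copy on which $\xi=K_S-2q$, and lift it to an idempotent $e\in B\otimes R$. The map
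$$
B_S\otimes R\to A:=e\star(B\otimes R),\qquad a\mapsto a\star e,
$$
is an isomorphism of $R$-modules, by Nakayama's lemma. Since $\mathsf E\equiv\xi-K_S-tf$, we can write
\begin{equation}\label{eqn:euler}
\mathsf E\star e=\Big(\lambda+\sum v_iD_i+v_0f\Big)\star e.
\end{equation}
Here the $D_i$, $i\ge1$, form a basis of $\rH^2(S,\bC)^G$, and
$$
\lambda\equiv-2q,\qquad v_i\equiv0\quad(i\ge1),\qquad v_0\equiv-t\pmod{R_+}.
$$

\emph{Step 3.} Consider the derivation $\partial=\sum v_i\partial_{D_i}+v_0\,\partial/\partial t$ of $R$, extended to the algebraic closure of its fraction field. Let $u$ be an eigenvalue of $U$ on $A$. Let $P$ be the projector onto its generalized eigenspace in $A$, of rank $d$. It is the multiplication by an idempotent, so it commutes with all $C_a$, and $\tr([C_a,\mu]P)=0$. Also $\tr(U\,\partial P)=0$, because $\partial P$ interchanges the image and the kernel of $P$. By \eqref{eqn:flat} and \eqref{eqn:euler},
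$$
d\,\partial u=\partial\,\tr(UP)=\tr\big((U-\lambda)P\big)=d\,(u-\lambda).
$$
Let $u_1,u_2,\dots$ be the eigenvalues of $U$ on $A$, with multiplicities. For $k\ge1$, the element
$$
\Phi_k=\sum_{i,j}(u_i-u_j)^k
$$
lies in $R$ and satisfies $\partial\Phi_k=k\Phi_k$. On the associated graded ring of $R$, the derivation $\partial$ acts as $-t\,\partial/\partial t$. This operator has no positive eigenvalues on polynomials in $t$. Looking at the term of lowest order, we find $\Phi_k=0$ for all $k\ge 1$. Hence all $u_i$ coincide.
\end{proof}

\section{Geometry of the Burkhardt quartic}\label{sect:burk}

\subsection*{Reflections}

\begin{prop}\label{prop:refl}
The action of a reflection on $X$ is not stably linearizable.
\end{prop}

\begin{proof}
The fixed hyperplane cuts out on $X$ a quartic surface with $12$ nodes, see the proof of \cite[Proposition 7.2]{CTZ}. Its strict transform on $\tX$ is fixed pointwise and has $p_g=1$. Now apply Theorem~\ref{theo:surface}.
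\end{proof}

\subsection*{Linearization of $\fD_6$}

Some dihedral actions on quadric threefolds were linearized in \cite[Section 6]{HT}, via the quintic Del Pezzo threefold. In our case a monomial substitution suffices.

\begin{prop}\label{prop:D6}
The action of $\fD_6$ on $X$ is linearizable.
\end{prop}

\begin{proof}
By \cite[Section 7, Linearization of $C_2^2$]{CTZ}, $X$ is $\fD_6$-birational to a smooth quadric threefold. In an affine chart, this quadric is $x_1x_4-x_2x_3+1=0$, and the generators send $(x_1,x_2,x_3,x_4)$ to
$$
(\omega^2x_1,-\omega^2x_2,-\omega x_3,\omega x_4)\qquad\text{and}\qquad(x_4,x_3,x_2,x_1).
$$
Replace $x_1$ and $x_4$ by
$$
a=x_1x_2/x_3,\qquad b=x_3x_4/x_2.
$$
The first generator fixes $a$ and $b$, and the second interchanges them. The equation becomes $ab-x_2x_3+1=0$, and the action on $(a,b,x_2,x_3)$ is linear. This smooth quadric contains the fixed point $(\sqrt{-1},\sqrt{-1},0,0)$. Projection from it is a linearization.
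\end{proof}

\subsection*{Nonlinearizability of $C_3\rtimes C_4$}

In the coordinates \eqref{eqn:X}, put
$$
c=\mathrm{diag}(1,\omega,\omega,\omega^2,\omega^2),\qquad g\colon y_1\mapsto y_3\mapsto y_2\mapsto y_4\mapsto y_1,
$$
and $G=\langle c,g\rangle$. The involution $z=g^2$ is not a reflection. By Section~\ref{sect:back}, the normalizer of $\langle cz\rangle$ in $\Gamma$ has order at most $24$. So it is the group $C_3\rtimes\fD_4$ generated by $G$ and $y_1\leftrightarrow y_2$, and all its elements of order $4$ lie in $G$. A subgroup $C_3\rtimes C_4\subset\Gamma$ without reflections is conjugate into this normalizer, and is generated by elements of order $4$. Thus $G$ represents the class in \eqref{eqn:four}. In particular, it is admissible.

\begin{prop}\label{prop:dic}
We have $I(\tX)=4$. Hence the action of $C_3\rtimes C_4$ on $X$ is not linearizable.
\end{prop}

\begin{proof}
\emph{Step 1: the fixed locus.} The only $G$-fixed point of $\bP^4$ is $[1:0:0:0:0]$, so $X^G=\emptyset$. The involution $z$ fixes a line and a plane in $\bP^4$. The line meets $X$ in two points. The plane $\{y_1=y_2=a,\ y_3=y_4=b\}$ meets $X$ in the curve
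$$
y_0^4+2y_0(a^3+b^3)+3a^2b^2=0.
$$
Its singularities are the three nodes $[y_0:a:b]=[1:-\omega^i:-\omega^{2i}]$, which are not collinear. So the curve is irreducible and rational. As $X^G=\emptyset$, its strict transform is the only $G$-stable component of $\tX^z$. Thus $w(\tX^z)=2$.

\emph{Step 2: reduction to the class group.} Let $P\subset\Pic(\tX)$ be the permutation module spanned by the exceptional divisors $E_i$. The map $D\mapsto\sum(D\cdot E_i^2)E_i$ is multiplication by $2$ on $P$. So, after inverting $2$, the module $\Pic(\tX)$ is the direct sum of $P$ and $\Cl(X)$. No node is $G$-fixed, hence $m(P)=0$. The eigenvalues $\pm1$ of $g$ occur only where $z$ acts trivially. Therefore
$$
m(\Pic(\tX))=m(M),\qquad\text{where } M=\Cl(X)[\tfrac12]^z.
$$
By Section~\ref{sect:back}(a), $M$ has rank $8$ and $M^c$ has rank $4$. Thus $M\otimes\bQ\simeq\bQ^4\oplus\bQ(\omega)^2$ as a $\langle c\rangle$-module, and the Herbrand quotient of $M$ is $3^{4-2}$. Since $M$ is a direct summand of $\Pic(\tX)[\frac12]$, condition {\bf (H1)} gives $\rH^1(\langle c\rangle,M)=0$. It follows that $\dim\widehat M=2$.

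\emph{Step 3: a basis of $\widehat M$.} Put
\begin{align*}
F_1&=y_1^2-y_1y_2+y_2^2-y_0(y_3+y_4),\\
F_2&=y_3^2-y_3y_4+y_4^2-y_0(y_1+y_2),\\
F_3&=y_0^2-\omega(y_1y_3+y_2y_4)-\omega^2(y_1y_4+y_2y_3),\\
F_4&=y_0^2-\omega^2(y_1y_3+y_2y_4)-\omega(y_1y_4+y_2y_3).
\end{align*}
Expanding, one finds that the quartic in \eqref{eqn:X} equals $F_3F_4-F_1F_2$; compare \cite[Example 7.5]{CTZ}. The element $c$ scales each $F_i$, while $g$ interchanges $F_1$ with $F_2$, and $F_3$ with $F_4$. The surface $\Sigma=\{F_1=F_3=0\}$ and its image $\{F_2=F_4=0\}$ are both residual to $\{F_1=F_4=0\}$ in a quadric section of $X$. So the class of $\Sigma$ is $G$-invariant, as is the hyperplane class $H$.

All $F_i$ vanish at the $c$-fixed point $o=[0:1:-\omega:0:0]$. This point is therefore a node of $X$, and the $F_i$ are local coordinates on $\bP^4$ there. Hence $\Sigma$ generates the class group $\bZ$ of the completed local ring of $X$ at $o$. The degree and the local class at $o$ are $c$-invariant homomorphisms $\Cl(X)\to\bZ$. They induce a map $\widehat M\to\bF_3^2$, which sends $H$ to $(1,0)$ and $\Sigma$ to $(1,\pm1)$. So $H$ and $\Sigma$ form a basis of $\widehat M$, and $m(M)=2$.

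Since $J(\tX)=0$, we get $w(\tX)=6$ and $I(\tX)=6-2=4$. Now apply Proposition~\ref{prop:inv}.
\end{proof}

\subsection*{Nonlinearizability of $\fD_5$}

Let $G=\fD_5$. By \cite[Example 5.8]{CKS} and \cite[Section 7]{CTZ}, there are a small $G$-equivariant birational morphism $V\to X$ and a $G$-equivariant conic bundle $V\to S_5$ over the smooth quintic Del Pezzo surface. Its discriminant is the union of the ten lines, and $\rk\Cl(V)^G=2$.

Since $V$ has isolated singularities, the fiber over the generic point of a line is a reduced singular conic. We have
$$
\rk\Cl(V)=16=\rk\Pic(S_5)+1+10,
$$
so the preimage of every line has two components. The equality $\rk\Cl(V)^G=2$ then shows that $\rk\Pic(S_5)^G=1$, and that the stabilizer of each line interchanges the two components over it. In particular, $G$ acts faithfully on $S_5$, as a subgroup of $\fA_5\subset\mathrm{Aut}(S_5)=\fS_5$. Each line has a stabilizer of order $2$.

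The sum of the ten lines lies in $|-2K_{S_5}|$ and has $15$ nodes. Let $S\to S_5$ be the blowup of these nodes. The strict transform $\Delta$ of the ten lines is smooth and lies in $|-2K_S|$. Its equation $\delta$ is $\fA_5$-invariant, since $\fA_5$ is perfect. Let $Y$ be the $G$-threefold \eqref{eqn:Y} defined by $\delta$ and the nontrivial character $\varepsilon$ of $G$.

\begin{prop}\label{prop:D5}
The threefolds $X$ and $Y$ are $G$-birational. The action of $\fD_5$ on $X$ is not linearizable.
\end{prop}

\begin{proof}
The second claim follows from the first and Proposition~\ref{prop:conic}.

Put $k=\bC(S_5)$. The generic fibers of $V$ and $Y$ descend to conics over $k^G$, and it suffices to show that these have the same Brauer class. Both conics split over $k$, since their residues on $S_5$ vanish and $\Br(S_5)=0$. So the two classes lie in $\rH^2(G,k^\times)$. The groups $\rH^2(G,\bC^\times)$ and $\rH^1(G,\Pic(S_5))$ are zero. Hence the divisor map gives an injection
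$$
\rH^2(G,k^\times)\hookrightarrow\rH^2(G,\mathrm{Div}(S_5))=\bigoplus_C\mathrm{Hom}(G_C,\bQ/\bZ).
$$
Here $C$ runs through representatives of the orbits of prime divisors on $S_5$, and $G_C$ is the stabilizer of $C$.

We compute the image for either conic bundle. Choose a $k$-point $s$ of the generic fiber, and functions $f_h$ on this fiber with divisors $h(s)-s$, for $h\in G$. The Brauer class is represented by the coboundary of the cochain $(f_h)$. Let $v$ be the average of the valuations of the one or two components of the fiber over the generic point of $C$. It is $G_C$-invariant and extends $\mathrm{ord}_C$. So the component of the class at $C$ is the character
$$
h\mapsto v(f_h)\bmod\bZ.
$$
This is trivial if the fiber is smooth. If the fiber is $E_1+E_2$, with valuations $v_1$ and $v_2$, then intersecting the divisor of $f_h$ with $E_1$ gives
$$
v_1(f_h)-v_2(f_h)=(h(s)-s)\cdot E_1.
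$$
This number is odd exactly when $h$ interchanges $E_1$ and $E_2$. Thus, for both $V$ and $Y$, we get the nontrivial character of $G_C\simeq C_2$ if $C$ is a line, and the trivial character otherwise. The two classes coincide.
\end{proof}

\subsection*{Proofs of Theorems~\ref{theo:lin} and~\ref{theo:stable}}

The actions of $C_4$, $C_5$ and $C_9$ are linearizable by \cite[Theorem 3]{CTZ}, and that of $\fD_6$ by Proposition~\ref{prop:D6}.

Conversely, suppose that the action of $G$ is stably linearizable. Then it satisfies {\bf (H1)}, and $G$ contains no reflection, by Proposition~\ref{prop:refl}. By Lemma~\ref{lemm:adm} and Section~\ref{sect:back}(a), $G$ is conjugate to a subgroup of $C_4$, $C_5$, $C_9$ or $\fD_6$, or to one of $\fD_5$, $\fF_5$, $C_3\rtimes C_4$. This proves Theorem~\ref{theo:stable}. The last three groups are not linearizable, by Propositions~\ref{prop:dic} and~\ref{prop:D5} and the inclusion $\fD_5\subset\fF_5$. This proves Theorem~\ref{theo:lin}. \qed

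\begin{rema}\label{rema:open}
All Sylow subgroups of $\fD_5$, $\fF_5$ and $C_3\rtimes C_4$ appear in \eqref{eqn:eight}. So every twist of $X$ by one of these three groups becomes rational over finite extensions whose degrees have no common factor. By restriction and corestriction, neither {\bf (H1)} nor unramified cohomology in any degree can obstruct their stable linearizability. These three cases remain open.
\end{rema}

\end{document}
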